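\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\ca{{\mathcal A}}\def\cf{{\mathcal F}}\def\cx{{\mathcal X}}
\def\bz{{\mathbb Z}}\def\bp{{\mathbb P}}\def\be{{\mathbb E}}
\def\bq{{\mathbb Q}}\def\bs{{\mathbb S}}
\def\vs{{\mathbf S}}\def\vn{{\mathbf n}}\def\ve{{\mathbf e}}
\def\om{\omega}\def\eps{\varepsilon}
\def\tr{\mathop{\rm Tr}\nolimits}

\begin{document}

\title[spin glass order in a Heisenberg chain]
{Spin glass order and breaking of a continuous gauge symmetry in a disordered Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the ground states of the nearest neighbour quantum Heisenberg chain with independent couplings of random sign, provided that the law of the couplings is singular enough at zero. For every spin, including $1/2$, the gauge group $SU(2)$ is almost surely broken. The pure ground states form exactly one two--sphere. They have Edwards--Anderson long range order and no net magnetization, and they coincide on the observable algebra. No pure ground state can be chosen equivariantly. The main tool is a nonperturbative lower bound for the gap of a finite chain in terms of its weakest link.
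\end{abstract}

\maketitle

\section{introduction}

In the algebraic theory of equilibrium, the observables are the fixed points of a compact gauge group acting on a field algebra. An equilibrium state of the fields has a stabilizer, the unbroken part of the gauge group, see \cite{AHKT}. Fidaleo \cite{F} carried this theory over to disordered systems, with spin glasses in mind. He proved that the stabilizer and the chemical potential of a suitable equivariant field of states are not random. Such general results do not say which stabilizers occur in a given spin glass, nor what its set of phases looks like, which is the problem motivating \cite{BF, F}. Here we solve this problem at zero temperature for a class of short range quantum spin glasses with a continuous gauge group.

The model is the quantum Heisenberg version of the Edwards--Anderson chain,
\begin{equation}\label{ham}
H=\sum_{x\in\bz}J_x\,\vs_x\cdot\vs_{x+1},
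\end{equation}
with independent identically distributed couplings of both signs. At positive temperature its KMS state is unique \cite{A}. In one dimension a continuous symmetry is usually unbroken in the ground state as well, see \cite{M}. The familiar exceptions are magnets with a net moment, and there are finely tuned ones \cite{WKL}.

The ground state of \eqref{ham} has been debated for thirty years. Westerberg, Furusaki, Sigrist and Lee \cite{WFSL} adapted the approximate decimation method of \cite{MDH}, and found that clusters of $N$ sites behave as single spins of size $\sqrt N$. Fava, Jacobsen and Nahum \cite{FJN} used spin wave theory and numerics to predict spin glass order, at least for large spin. For spin $1/2$, the Monte Carlo study \cite{LSS} points instead to a critical state without order. We do not know of a previous proof of order, for any spin or any law of the couplings with both signs.

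We prove that the chain is ordered for every spin and every proportion of the two signs whenever, for instance,
\begin{equation}\label{example}
\bp(|J_0|\leq t)=c\,\big(\log\tfrac1t\big)^{-\gamma}\quad\text{for small }t,\qquad 0<\gamma\leq\tfrac1{25}.
\end{equation}
Theorem \ref{main} gives the complete description. The pure ground states $\om_\vn$ are labelled by the unit vectors $\vn$, and
$$
\om_\vn(\vs_x)=\eps_xm_x\vn,\qquad
\lim_{|x|\to\infty}\be\big[\om_\vn(\vs_0\cdot\vs_x)^2\big]>0,
$$
where $\eps_x=\pm1$ is the random pattern of the classical ground state and $m_x\geq0$. Every ground state is a unique mixture of the $\om_\vn$. Corollary \ref{equi} lists the equivariant fields of ground states. None of them is made of pure states.

Our hypothesis concerns only the tail of weak couplings. Any law of $|J_0|$ on $(0,1]$ satisfies it after a change of arbitrarily small probability. It is nevertheless a strong hypothesis, as it implies $\be\log|J_0|=-\infty$. The $\pm J$, uniform and power laws are not covered, and the question remains open for them.

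The picture of large cluster spins comes from \cite{WFSL}. To justify it, one must show that the gap of a long cluster is much larger than the links joining it to its neighbours. Decimation does not give this: it is uncontrolled on a set of positive density inside the cluster, and the singlets formed there can transmit interactions very poorly. We avoid decimating the interior. We use the loop representation of \cite{T, AN, U}, read as a six--vertex model on a random graph. A cluster whose classical moment is not zero is crossed by a curve for as long a time as it stays isolated. Hence one can wait for a weak link to act, and need not force it to act at a given time. A flow argument turns this remark into a Doeblin type condition, and so into the gap estimate of Theorem \ref{gap}.

Section \ref{prel} fixes the model and the graphical representation. Section \ref{secgap} contains the gap estimate, which is deterministic. It is applied to the random chain in Section \ref{secclu}. The ground states are classified in Section \ref{secgs}.

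\section{preliminaries}\label{prel}

Fix $s\in\{\frac12,1,\frac32,\dots\}$ and $p\in(0,1)$. The field algebra $\cf$ is the quasi--local algebra of spins $\vs_x$, $x\in\bz$, of size $s$. The group $G=SU(2)$ acts by rotations, and $\ca=\cf^G$ is the observable algebra.

A sample $\xi=(\eta_x,u_x)_{x\in\bz}$ consists of independent random variables. The sign $\eta_x$ equals $+1$ with probability $p$, and the {\it label} $u_x$ is uniform on $(0,1)$. The coupling on the {\it link} $\{x,x+1\}$ is
$$
J_x=\eta_xe^{-b_x},\qquad b_x=f(u_x),
$$
with $f:(0,1)\to[0,\infty)$ nonincreasing. Every law of $|J_0|$ on $(0,1]$ arises in this way. Our hypothesis is that, for some $u_*>0$,
\begin{equation}\label{hyp}
u\mapsto u^{25}f(u)\ \text{ is positive and nonincreasing on }(0,u_*].
\end{equation}
In the case \eqref{example}, $f(u)=(c/u)^{1/\gamma}$ for small $u$. The letter $K$ denotes constants which depend only on $s$ and $p$.

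Put $\eps_0=1$ and $\eps_{x+1}=-\eta_x\eps_x$. For a finite interval $I$, put
$$
\vs_I=\sum_{x\in I}\vs_x,\qquad h(I)=s\sum_{x\in I}\eps_x,
$$
and let $H_I$ be the sum of the terms of \eqref{ham} inside $I$. The couplings are ferromagnetic between sites with equal $\eps$, and antiferromagnetic otherwise. By the Lieb--Mattis Theorem \cite{LM}, the lowest eigenspace of $H_I$ is a single multiplet, of spin $|h(I)|$. We write $P_I$ for its projection, $\Psi_I$ for its unit vector with $S^3_I=h(I)$, and $\Delta(I)$ for the gap above it. For a single site, $\Delta=\infty$.

A state $\om$ of $\cf$ is a ground state if $\om(A^*[H,A])\geq0$ for all local $A$. Equivalently, its energy cannot be lowered by passing to a state which agrees with it outside a finite set (\cite{BR}, Theorem 6.2.52). The ground states form a closed face of the state space (\cite{BR}, Theorem 5.3.37), and this face contains all limits of finite volume ground states.

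\begin{prop}\label{energy}
Let $\om$ be a ground state of the infinite chain, or of an interval containing $I$. If $|J|\leq t$ on the two boundary links of $I$, then $\om(1-P_I)\leq Kt/\Delta(I)$.
\end{prop}
\begin{proof}
Compare $\om$ with the product of $\Psi_I$ and the restriction of $\om$ to the complement of $I$. The boundary terms change by at most $Kt$, and the energy inside $I$ drops by at least $\Delta(I)\om(1-P_I)$.
\end{proof}

We now describe the graphical representation for an interval $I$ of $N$ sites. Replace each site by $2s$ spins $1/2$, called {\it lines}, and order the $n=2sN$ lines from left to right. Join every line at $x$ to every line at $x+1$ by an {\it edge} $e$ with coupling $J_e=J_x$. Join consecutive lines of one site by an edge with $J_e=-1$. Let $\widetilde H$ be the Heisenberg Hamiltonian of this graph. Symmetrization within the sites commutes with $\widetilde H$, and on the symmetric vectors $\widetilde H=H_I+\text{const}$.

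After conjugation by the third Pauli matrices of the lines with $\eps=-1$, we have
$$
-\widetilde H=\sum_er_eT_e+\text{const},\qquad r_e=|J_e|/2.
$$
If $J_e<0$, then $T_e$ exchanges the two spins. If $J_e>0$, its four matrix elements among $\uparrow\downarrow$, $\downarrow\uparrow$ equal $1$, and the others vanish. Thus $e^{-t\widetilde H}$ is a positive multiple of the expected time ordered product of the factors $1+T_e$ over a Poisson process $\cx$ of rate $r_e$ on each edge.

Draw each line as a vertical copy of the time interval. At each point of $\cx$, glue the two lines of the edge, making a {\it vertex} with four half--lines. The terms $1$ and $T_e$ give two {\it pairings} of these half--lines. In the first, both lines go straight on. In the second, the lines cross if $J_e<0$; if $J_e>0$, the two lower halves are joined, and so are the two upper halves. A pairing at every vertex splits the graph into curves. Draw the spin values $\pm\frac12$ as arrows pointing up and down. Then a matrix element of $\prod(1+T_e)$ counts the choices of pairings and of directions of the curves which have the given arrows at the bottom and the top.

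We shall use two immediate properties.
\begin{itemize}
\item[(a)] Arrows at a vertex are compatible with some pairing exactly when they are {\it balanced}, that is, two enter and two leave.
\item[(b)] The {\it N\'eel orientation}, in which the lines at $x$ point up if $\eps_x=1$ and down otherwise, is compatible with every pairing.
\end{itemize}

\begin{prop}\label{sign}
We have $\eps_x\langle\Psi_I,S^3_x\Psi_I\rangle\geq0$ for $x\in I$.
\end{prop}
\begin{proof}
By the Perron--Frobenius Theorem, $\Psi_I$ is the normalized limit, as $t\to\infty$, of $e^{-tH_I}$ applied to the N\'eel vector. Impose the N\'eel arrows at times $\pm t$, and condition on the vertices and pairings. By (b), the curves which reach the boundary have the N\'eel orientation. The closed curves have either direction with equal probability.
\end{proof}

If time is a circle, normalizing the trace gives a probability measure $\bq$ on vertices, pairings and arrows. For a region $D$ in edges $\times$ time, let $|D|$ be its Poisson intensity.

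\begin{prop}\label{force}
Let $D_1,\dots,D_q$ be disjoint subsets of $D$, with $q\geq0$. Given $\cx$ outside $D$, the $\bq$--probability that $\cx\cap D$ consists of exactly one point in each $D_i$ is at least $e^{-3|D|}\prod_i|D_i|$.
\end{prop}
\begin{proof}
The density of $\cx$ relative to the Poisson law is proportional to $\sum2^{\#\text{curves}}$, summed over the pairings. Changing one pairing changes the number of curves by at most one. So an extra vertex multiplies the density by a factor in $[1,3]$. The event has Poisson probability $e^{-|D|}\prod|D_i|$, and the Poisson mean of $3^{\#(\cx\cap D)}$ is $e^{2|D|}$.
\end{proof}

The estimate can be applied successively to disjoint regions, each depending on the points found in the previous ones. We call an event obtained in this way a {\it prescription of cost} $c$, if the product of the lower bounds is always at least $e^{-c}$. Its probability is then at least $e^{-c}$, even given $\cx$ outside any fixed set containing the inspected regions.

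\section{the gap of a finite chain}\label{secgap}

In this section $I$ is an interval of $N\geq2$ sites with fixed couplings and distinct labels. Cut $I$ at the link with the smallest label, and repeat this in the two pieces until single sites remain. Continue by splitting the sites into sets of consecutive lines, until single lines remain. The pieces are the {\it nodes} of a binary tree.

For a node $C$, let $h(C)$ be half the sum of the signs $\eps$ of its lines. If $C$ has left and right children $C_1,C_2$, let $E_C$ be the set of edges between them. It has at most $4s^2$ elements, all with the same rate $r_C$.

Fix $v\in(0,1)$, and call a link {\it weak} if its label is at most $v$. A node is {\it upper} if it contains a weak link, and {\it lower} otherwise. Let $d(C)$ be the largest number of nested upper nodes contained in $C$, counting $C$ itself, and put $d=d(I)$. Let $b^*$ be the maximum of $b_x$ over the links of $I$. Let $b_*$ be the maximum over those which are not weak, or $0$ if there are none. We assume that
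\begin{equation}\label{nonzero}
h(C_1)\neq0,\quad h(C_2)\neq0\qquad\text{for every upper node }C.
\end{equation}

Put $L_C=1$ for a lower node. For an upper node cut at the link $\{x,x+1\}$, put $L_C=4^{d(C)}e^{b_x}$, so that $L_{C_1},L_{C_2}\leq L_C/4$. In all cases $r_CL_C\leq4^d$.

The graph of $C$ in a time window is made of the lines of $C$ and the vertices on the edges inside $C$. Let $V$ be a finite set of its vertices.\footnote{We allow $V$ to contain marked points of lines. These are treated as vertices with two half--lines and a single pairing.} Once the pairings outside $V$ are given, the graph splits into closed curves avoiding $V$, and {\it arcs}. An arc runs until it meets $V$, the bottom or the top of the window. We call $V$ a {\it barrier} if
\begin{itemize}
\item[(B1)] every path in the graph from the bottom to the top meets $V$,
\item[(B2)] the arcs make $V$ a connected graph, whatever the pairings outside $V$ are.
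\end{itemize}
A barrier is {\it left rooted} if the lowest vertex on the first line of $C$ belongs to $V$. It is {\it right rooted} if the same holds on the last line.

\begin{prop}\label{barrier}
For each node $C$ and each $t$, there is a prescription on the edges inside $C$ which produces a left rooted barrier in $[t,t+L_C]$. Its cost and the size of the barrier are at most $K4^{d(C)}N(1+b_*)$. The same holds for right rooted barriers.
\end{prop}
\begin{proof}
For a lower node, prescribe one vertex on each edge joining consecutive lines, and no other vertices. These vertices, with a marked point on the first line, form a barrier rooted on both sides. The cost is at most $KN(1+b_*)$.

Let $C$ be upper, and write $L=L_C$. Prescribe exactly one vertex $w$ on $E_C$ during $[t,t+L]$. Require that it joins the last line of $C_1$ to the first line of $C_2$, at a time $t'\in(t+L/4,t+L/2)$. Since $r_CL=4^{d(C)}/2$, this costs at most $K4^{d(C)}$. By induction, prescribe next
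\begin{itemize}
\item a left rooted barrier $V'$ of $C_1$ starting at time $t$,
\item a right rooted barrier $V''$ of $C_1$ starting at time $t'$,
\item a left rooted barrier $V'''$ of $C_2$ starting at time $t'$.
\end{itemize}
The regions involved are disjoint. The set $V=V'\cup V''\cup V'''\cup\{w\}$ is left rooted. A path avoiding $w$ stays in one child, so (B1) holds.

By rootedness, $w$ is joined by arcs to $V''$ and to $V'''$. For (B2), it remains to find an arc from $V'$ to $V''\cup\{w\}$. Consider a time slice of $C_1$ between the windows of $V'$ and $V''$. In the N\'eel orientation, the net number of arrows going up through it is $2h(C_1)\neq0$. By (b), some arc in $C_1$ has its ends on different sides of the slice. It cannot reach the bottom, by (B1) for $V'$, nor the top, by (B1) for $V''$. So it is the required arc.

The cost for $C$ is at most $K4^{d(C)}$ plus three times the largest cost for a child. The same is true of the size. As $3<4$, the bound follows. The right rooted case is the mirror image, and uses $h(C_2)\neq0$.
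\end{proof}

Put $m=2n+1$. Define $\tau_C=0$ for a single line, and
$$
\tau_C=mL_C+\max(\tau_{C_1},\tau_{C_2})
$$
otherwise, so that $\tau_C\leq nmL_C$. The {\it reset pattern} is the following prescription in $[-\tau_I,0]$. For each node $C$ with children, we require $m$ barriers of $C$ in consecutive windows, starting at time $-\tau_C$. We also require that $E_C$ has no vertex between the end of these windows and time $0$.

All these regions are disjoint. By Proposition \ref{barrier} and $r_C\tau_C\leq nm4^d$, the total cost and the size of the union $V$ of the barriers are at most
\begin{equation}\label{cost}
KN^34^d(1+b_*).
\end{equation}
An edge leaving $C$ belongs to $E_{C'}$ for an ancestor $C'$ of $C$. Hence, in the reset pattern, no vertex joins $C$ to its complement during $[-\tau_C,0]$.

Let $\mu_I\in\{0,\frac12\}$ be congruent to $h(I)$ modulo $1$. Going down the tree, choose numbers $\mu_C$ such that
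$$
\mu_C-h(C)\in\bz,\qquad|\mu_C|\leq|h(C)|,\qquad\mu_{C_1}+\mu_{C_2}=\mu_C.
$$
This is possible because $|h(C)|\leq|h(C_1)|+|h(C_2)|$. The values $\pm\frac12$ on single lines define a spin configuration $\sigma^*$, which does not depend on $\cx$.

\begin{prop}\label{reset}
Suppose that the reset pattern occurs, and fix the pairings outside $V$. Consider an orientation in $[-\tau_I,0]$ which is compatible with these pairings, is balanced on $V$, and has $S^3_I=\mu_I$. Then there is another such orientation with the same arrows at time $-\tau_I$, and with the arrows $\sigma^*$ at time $0$.
\end{prop}
\begin{proof}
We go down the tree. Suppose that the spins of $C$ at time $0$ add up to $\mu_C$, and let $M_1,M_2$ be the sums over the two children. We show how to make $M_i=\mu_{C_i}$ by changing arrows only in $C\times(-\tau_C,0]$. By symmetry, assume $M_1>\mu_{C_1}$. Then
\begin{equation}\label{room}
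M_1>-|h(C_1)|,\qquad M_2<|h(C_2)|.
\end{equation}

Consider the directed arcs of $C$ in $[-\tau_C,0]$. Their ends are elements of $V$, bottom points and top points. Merge the top points of $C_i$ into one point $z_i$. The number of entering arcs minus the number of leaving arcs is $2M_i$ at $z_i$, and $0$ on $V$. Reversing a simple directed path from $z_2$ to $z_1$ preserves balance, lowers $M_1$ by one and raises $M_2$ by one. So it is enough to find such a path, and then to repeat the step.

Suppose there is none. Among the elements of $V\cup\{z_1,z_2\}$, let $R$ be the set of those which can be reached from $z_2$. Let $R'$ be the set of those from which $z_1$ can be reached. These sets are disjoint. An arc leaving $R$ must end at the bottom, so at most $n$ arcs leave $R$. Therefore at most $n+2M_2\leq2n$ arcs enter $R$.

By (B2), a barrier of $C$ which meets both $R$ and its complement has, inside its own window, an arc between the two parts. This arc enters $R$. As there are $2n+1$ barriers, one of them is disjoint from $R$ or contained in $R$.

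In the first case no arc joins $R$ to the bottom, since otherwise a path from the bottom to the top would avoid that barrier. Thus all arcs with exactly one end in $R$ enter $R$, and their number is $2M_2$. In the N\'eel orientation, the same arcs carry a net flow $2h(C_2)$ into $R$. Hence $|h(C_2)|\leq M_2$, contrary to \eqref{room}.

In the second case the barrier is disjoint from $R'$, so no arc joins $R'$ to the bottom. All arcs with exactly one end in $R'$ leave $R'$, and their number is $-2M_1$. The N\'eel orientation gives $|h(C_1)|\leq-M_1$, again contrary to \eqref{room}.
\end{proof}

We arrive at the main estimate. What matters is that $b^*$ has coefficient one.

\begin{thm}\label{gap}
Under the assumption \eqref{nonzero},
$$
\Delta(I)\geq\exp\big(-b^*-KN^34^d(1+b_*)\big).
$$
\end{thm}
\begin{proof}
Put $\Theta=2\tau_I\leq2nm4^de^{b^*}$. Divide a time circle of length $q\Theta$ into $q$ windows of length $\Theta$. Call a window good if the reset pattern occurs in its lower half, and the time reflected pattern occurs in its upper half. Let $W$ be a sufficiently large number of the form \eqref{cost}. Given $\cx$ in the other windows, each window is good with probability at least $e^{-W}$.

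Condition on $\cx$, on the pairings outside the barriers of the good windows, and on the spins at the ends of the windows. The windows are then independent. Suppose that $S_I^3=\mu_I$, and consider a good window, with $V$ the union of its barriers. At most $4|V|+n$ of its arcs and closed curves meet $V$ or the middle slice. By (a), each admissible orientation of them has weight between $1$ and $2^{|V|}$. By Proposition \ref{reset}, applied to both halves, at least one of them shows $\sigma^*$ on the middle slice. So $\sigma^*$ appears there with conditional probability at least $2^{-5|V|-n}\geq e^{-W}$. It follows that
\begin{equation}\label{avoid}
\bq\big(S^3_I=\mu_I,\ \text{no middle slice shows }\sigma^*\big)\leq(1-e^{-2W})^q.
\end{equation}

Let $U$ be $e^{-\Theta\widetilde H}$ divided by its norm. Let $Q$ project onto the orthogonal complement of $\sigma^*$ in the sector $S^3_I=\mu_I$. The left side of \eqref{avoid} is $\tr(QUQ)^q/\tr U^q$, and $\tr U^q\leq2^n$. Letting $q\to\infty$, we get $\|QUQ\|\leq1-e^{-2W}$. By the min--max principle, the second eigenvalue of $U$ in this sector obeys the same bound.

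Every multiplet meets the sector, so its first eigenvalue is $1$. This eigenvalue has a nonnegative eigenvector, whose symmetrization is not zero. Hence it corresponds to the lowest energy of $H_I$, and $e^{-\Theta\Delta(I)}$ is a further eigenvalue in the sector. We conclude that $\Delta(I)\geq e^{-2W}/\Theta$.
\end{proof}

\section{clusters of the disordered chain}\label{secclu}

We return to the random chain, and define intervals $I_0=\{0\}\subset I_1\subset\cdots$. Given $I_j$, let $w_j$ be the larger of the labels of its two boundary links. Let $I_{j+1}$ be the maximal interval containing $I_j$ whose links all have labels at least $w_j$. Then $I_{j+1}$ consists of two intervals $I_j$, $I_j'$, joined by the link labelled $w_j$. The links inside $I_j$ and $I'_j$ have labels larger than $w_j$, and their boundary links have $|J|\leq e^{-f(w_j)}$. Almost surely, $w_j\downarrow0$ and $I_j\uparrow\bz$. Put
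$$
h_j=h(I_j),\qquad
\delta_j=\frac{e^{-f(w_j)}}{\min(\Delta(I_j),\Delta(I_j'))}.
$$

\begin{prop}\label{sums}
Under \eqref{hyp}, almost surely
$$
\sum_j\frac1{1+|h_j|}<\infty,\qquad\sum_j|I_j|\,\delta_j^{1/2}<\infty.
$$
\end{prop}
\begin{proof}
Put $v_k=2^{-4k/5}$ and $B_k=[-k2^{k+2},k2^{k+2}]$. Let $\Lambda_k$ be the maximal interval containing $0$ whose links all have labels larger than $2^{-k-1}$. We claim that almost surely the following hold for all large $k$.
\begin{itemize}
\item[(i)] $\Lambda_k$ and its boundary links lie in $B_k$.
\item[(ii)] In $B_k$, at most $k^3$ labels are below $2^{-k}$, and at most $k^32^{k/5}$ are below $v_k$.
\item[(iii)] If $u<u'$ are labels in $B_k$ and $u\leq2^{-k}$, then $u'\geq(1+k^{-4})u$.
\item[(iv)] An interval in $B_k$ has $h\neq0$ if both its boundary labels are at most $v_k$. It has $|h|\geq2^{2k/5}$ if both are at most $2^{-k}$.
\item[(v)] With the threshold $v=v_k$, we have $4^{d(\Lambda_k)}\leq2^{3k/2}$.
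\end{itemize}

We use the Borel--Cantelli Lemma. Property (i) fails with probability at most $2e^{-2k}$. By first moment bounds, (ii) and (iii) fail with probability at most $Kk^{-2}$.

The signs $\eps_x$ form a Markov chain independent of the labels. Given every other sign in an interval $I$, the remaining ones are independent, and they take each value with probability bounded below. The Kolmogorov--Rogozin concentration inequality gives $\sup_y\bp(|h(I)|=y)\leq K|I|^{-1/2}$. Summing over the intervals, (iv) fails with probability at most
$$
K(k2^k)^{3/2}\big(v_k^2+2^{-2k}2^{2k/5}\big)\leq Kk^{3/2}2^{-k/10}.
$$

For (v), condition on $\Lambda_k$ and on the number $\nu$ of its weak links. They are cut in uniformly random order. Given the relative positions of the first $i-1$ cuts, the $i$--th cut is equally likely to fall in any of the $i$ pieces. So the expectation of $\sum4^{\text{depth}}$, summed over the pieces, is multiplied by $1+7/i$ at this step. Hence the conditional expectation of $4^{d(\Lambda_k)}$ is at most $(\nu+1)^7$. The probability that (v) fails while $\nu\leq k^32^{k/5}$ is at most $Kk^{21}2^{-k/10}$. This proves the claim.

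Now let $2^{-k-1}<w_j\leq2^{-k}$ with $k$ large. By (i) and (ii), there are at most $k^3$ such indices $j$. By (iv), $|h_j|\geq2^{2k/5}$, which gives the first assertion.

The intervals $I_j$ and $I_j'$ are nodes of the tree of $\Lambda_k$. By (iv), Theorem \ref{gap} applies to them with $v=v_k$. By (i) and (v), $N^34^d\leq Kk^32^{9k/2}$. By (iii) and \eqref{hyp},
$$
b^*\leq(1-\tfrac12k^{-4})f(w_j),\qquad b_*\leq f(v_k)\leq2^{-5k}f(w_j).
$$
Moreover $f(w_j)\geq u_*^{25}f(u_*)2^{25k}$. Therefore, for large $k$,
$$
\log\delta_j\leq-f(w_j)\big(\tfrac12k^{-4}-Kk^32^{-k/2}\big)\leq-2^k.
$$
As $|I_j|\leq Kk2^k$, the second assertion follows.
\end{proof}

\section{ground states and breaking of the gauge symmetry}\label{secgs}

Fix a sample for which Proposition \ref{sums} holds. Write $P_j=P_{I_j}$, $\Psi_j=\Psi_{I_j}$, $S_j=|h_j|$, and let $\ve$ be the third unit vector. Note that $S_j\to\infty$. We only consider large $j$.

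\begin{prop}\label{limit}
The vector states of $\Psi_j$ converge to a ground state $\om_\ve$, which is invariant under the rotations about $\ve$. Moreover,
\begin{equation}\label{moment}
\lim_{i\to\infty}\om_\ve(S^3_{I_i})/h_i=1.
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{energy}, $\Psi_{j+1}$ is within $K\delta_j^{1/2}$ of its normalized projection $\Phi_j$ onto the range of $P_{I_j}\otimes P_{I_j'}$. This range is a product of two multiplets, of spins $S_j$ and $S'_j=|h(I_j')|$. The vector $\Phi_j$ has total spin $S_{j+1}$ and third component $h_{j+1}$.

The restriction of $\Phi_j$ to $I_j$ is a mixture of the basis vectors $\chi_0=\Psi_j$, $\chi_1,\dots,\chi_{2S_j}$ of the lowest multiplet, where $\chi_l$ has third component $h_j(1-l/S_j)$. Let $\bar l_j$ be the mean of $l$. If $h(I_j)h(I'_j)\geq0$, then $\Phi_j$ is a product vector and $\bar l_j=0$. Otherwise, the two spins deviate from their extreme values by the same amount. Write $X\geq Y$ for their sizes. In the highest weight vector of total spin $S=X-Y$, the larger spin has mean third component
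$$
\frac{S(S+1)+X(X+1)-Y(Y+1)}{2(S+1)}=X-\frac{Y}{S+1}.
$$
In both cases,
\begin{equation}\label{loss}
0\leq\frac{\bar l_j}{S_j}\leq\frac1{S_{j+1}+1}.
\end{equation}

An operator $A$ supported on $N_0$ sites is a sum of spherical tensor operators of ranks at most $2sN_0$. By the Wigner--Eckart Theorem, $\langle\chi_l,A\chi_l\rangle$ is a polynomial of degree at most $2sN_0$ in $l/S_j$. It is bounded by $\|A\|$ for $l=0,\dots,2S_j$. Lagrange interpolation at well spaced points bounds its coefficients uniformly in $j$. Hence
$$
\big|\langle\Psi_{j+1},A\Psi_{j+1}\rangle-\langle\Psi_j,A\Psi_j\rangle\big|
\leq c(s,N_0)\|A\|\Big(\frac1{S_{j+1}+1}+\delta_j^{1/2}\Big).
$$
This is summable, so the limit $\om_\ve$ exists. It inherits the invariance of the states $\Psi_j$.

Now fix $i$, and put $a_j=\langle\Psi_j,S^3_{I_i}\Psi_j\rangle/h_i$ for $j\geq i$. The operator $S^3_{I_i}$ has rank one, so its compression to a multiplet is proportional to the third component of the total spin. Thus
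$$
a_i=1,\qquad\big|a_{j+1}-(1-\bar l_j/S_j)a_j\big|\leq K|I_j|\delta_j^{1/2}.
$$
By \eqref{loss} and Proposition \ref{sums}, $\lim_ja_j$ tends to $1$ as $i\to\infty$.
\end{proof}

For $\vn$ in the unit sphere $\bs^2$, let $\om_\vn$ be obtained from $\om_\ve$ by any rotation which takes $\ve$ to $\vn$. The following is our main result.

\begin{thm}\label{main}
Let $s$ and $p\in(0,1)$ be arbitrary, and assume \eqref{hyp}. Then the following assertions hold almost surely.
\begin{itemize}
\item[(i)] The map $\lambda\mapsto\int\om_\vn\,\lambda(d\vn)$ is a bijection from the probability measures on $\bs^2$ onto the ground states of \eqref{ham}. The pure ground states are exactly the $\om_\vn$. They form a single gauge orbit, and their stabilizers are isomorphic to $U(1)$.
\item[(ii)] We have $\om_\vn(\vs_x)=\eps_xm_x\vn$, where $(m_x)$ is a stationary ergodic sequence with $m_x\geq0$ and $\be m_0>0$.
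\item[(iii)] All ground states have the same restriction $\om$ to $\ca$. Any ground states of intervals increasing to $\bz$ converge to $\om$ on $\ca$.
\end{itemize}
Moreover, there is spin glass long range order:
\begin{equation}\label{lro}
\lim_{|x|\to\infty}\be\big[\om(\vs_0\cdot\vs_x)^2\big]=\big(\be[m_0^2]\big)^2>0.
\end{equation}
For each real $\theta$, the magnetization $L^{-1}\sum_{x=1}^Le^{i\theta x}\om_\vn(\vs_x)$ tends to zero almost surely.
\end{thm}
\begin{proof}
(i) Every such mixture is a ground state. Conversely, let $\varphi$ be a ground state. Let $\rho_j$ be its density matrix on $I_j$, compressed by $P_j$. By Proposition \ref{energy}, $\tr\rho_j\to1$, and so $\tr(\rho_jA)\to\varphi(A)$ for local $A$.

Let $\Psi_{j,\vn}$ be the rotated vectors. They are the coherent states of the lowest multiplet. With $d\vn$ the normalized area, consider the map
$$
B\mapsto(2S_j+1)\int\langle\Psi_{j,\vn},B\Psi_{j,\vn}\rangle\,
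|\Psi_{j,\vn}\rangle\langle\Psi_{j,\vn}|\,d\vn.
$$
It multiplies a tensor operator of rank $r$ on the multiplet by
$$
\prod_{i=1}^r\frac{2S_j+1-i}{2S_j+1+i},
$$
see \cite{B}. This factor tends to $1$ for fixed $r$. Put $\lambda_j(d\vn)=(2S_j+1)\langle\Psi_{j,\vn},\rho_j\Psi_{j,\vn}\rangle d\vn$, a positive measure of mass $\tr\rho_j$. Decomposing $A$ into its finitely many ranks, we get
$$
\varphi(A)=\lim_j\int\langle\Psi_{j,\vn},A\Psi_{j,\vn}\rangle\,\lambda_j(d\vn).
$$
The integrand converges to $\om_\vn(A)$ uniformly in $\vn$, because the rotations of $A$ lie in a bounded set of a finite dimensional algebra. So $\varphi=\int\om_\vn\lambda(d\vn)$ for any weak limit point $\lambda$ of the $\lambda_j$.

For uniqueness, consider the selfadjoint contractions $B^\alpha_j=P_jS^\alpha_{I_j}/h_j$, $\alpha=1,2,3$. We have $\sum_\alpha(B_j^\alpha)^2\leq1+1/S_j$. Also $\om_\vn(B^\alpha_j)\to\vn^\alpha$, by \eqref{moment}, Proposition \ref{energy} and $|I_j|\delta_j\to0$. Therefore
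$$
\sum_\alpha\om_\vn\big((B_j^\alpha-\vn^\alpha)^2\big)\to0.
$$
By the Schwarz inequality and dominated convergence,
$$
\lim_j\varphi(B_j^{\alpha_1}\cdots B_j^{\alpha_r})=\int\vn^{\alpha_1}\cdots\vn^{\alpha_r}\,\lambda(d\vn)
$$
for any $\lambda$ representing $\varphi$. Thus $\varphi$ determines the moments of $\lambda$, and hence $\lambda$. In particular the $\om_\vn$ are distinct, and they are the extremal ground states. They are pure because the ground states form a face.

(ii) By invariance, $\om_\ve(\vs_x)$ is parallel to $\ve$. Its sign is given by Proposition \ref{sign}. By (i), $m_x$ is the length of the mean of $\vs_x$ in any pure ground state. So $m_x(\xi)=m_0(T^x\xi)$, where $(T\xi)_x=\xi_{x+1}$, and the sequence is stationary and ergodic. If $\be m_0=0$, all the $m_x$ would vanish almost surely, contradicting \eqref{moment}.

(iii) The $\om_\vn$ agree on $\ca$. The assertion follows from (i), since every limit point of finite volume ground states is a ground state.

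A pure state of $\cf$ is clustering (\cite{BR}, Theorem 2.6.10). Hence $\om(\vs_0\cdot\vs_x)-\eps_xm_0m_x\to0$ almost surely. As $T$ is mixing, $\be[m_0^2m_x^2]\to(\be[m_0^2])^2$, which gives \eqref{lro}.

Finally, let $\zeta$ be a fair sign independent of $\xi$. Then $(\zeta\eps_x)$ is a stationary irreducible aperiodic Markov chain, so the process $(\zeta\eps_x,u_x)$ is mixing. The sequence $\zeta\eps_xm_x$ is a stationary function of this process, and has mean zero. The last assertion follows from the Individual Ergodic Theorem, as a mixing system has no nonconstant eigenfunctions.
\end{proof}

We can now describe the objects considered in \cite{BF, F}. Let $\alpha$ be the translation $\vs_x\mapsto\vs_{x+1}$. A measurable field of states $\{\varphi_\xi\}$ is equivariant if $\varphi_\xi\circ\alpha=\varphi_{T\xi}$ almost surely. For the existence of equivariant fields of ground states in general, see \cite{RS}.

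\begin{cor}\label{equi}
Under \eqref{hyp}, the equivariant fields of ground states are exactly the fields $\varphi_\xi=\int\om^\xi_\vn\,\lambda(d\vn)$, where $\lambda$ does not depend on $\xi$ and is invariant under $\vn\mapsto-\vn$. The extremal ones are $\frac12(\om^\xi_\vn+\om^\xi_{-\vn})$. In particular, there is no equivariant field of pure ground states.
\end{cor}
\begin{proof}
The state $\om^\xi_\vn\circ\alpha$ is a pure ground state for $T\xi$. Comparing the mean spins, we see that it equals $\om^{T\xi}_{\eps_1\vn}$. So the field given by measures $\lambda_\xi$ is equivariant if and only if $\lambda_{T\xi}$ is the image of $\lambda_\xi$ under $\vn\mapsto\eps_1\vn$. In that case, the image of $\lambda_\xi$ under $\vn\mapsto\zeta\vn$ is a shift invariant function of the ergodic process $(\zeta\eps_x,u_x)$. Hence it is constant. Taking $\zeta=1$ and $\zeta=-1$, we find that $\lambda_\xi$ is constant and symmetric. The converse is immediate.
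\end{proof}

We end with two remarks. First, the stabilizer of an extremal equivariant field, which is the group studied in \cite{F}, is here the normalizer of $U(1)$ in $SU(2)$. It is strictly larger than the stabilizer of the pure phases which make up that field. Second, the hypothesis \eqref{hyp} is used only in Proposition \ref{sums}, and the exponent $25$ has not been optimized. Our argument needs $\log(1/|J|)$, at the boundary of a cluster, to exceed a large power of the length of the cluster. Regular laws of the couplings will require a different argument.

\end{document}
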